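\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}

\begin{document}
\begin{center}
{\bf ALL POTENTIALS POLYNOMIAL IN THE PARAMETER\\ PRODUCED BY SHAPE INVARIANCE OF ARBITRARY ORDER}

\vspace{1cm}
\begin{minipage}{5.0in}
{\small
F.Cannata, M.V.Ioffe, E.V.Kolevatova and D.N.Nishnianidze \cite{cikn} built a shape invariant potential from a special ansatz for second order supercharges. Here the problem is solved for supercharges of any order, with no ansatz, for all potentials which depend polynomially on the shifted parameter. The degree in the parameter is at most two, and the potentials form thirteen families. Only two families are linear in the parameter: the Morse potential and a one-parameter deformation of the potential of \cite{cikn}. Two other families are shape invariant at fourth order and at no lower order. One of them contains a smooth well on the whole line, whose bound states and energies are found explicitly.}
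\end{minipage}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{\normalsize\bf 1. \quad Introduction.}

Supersymmetric Quantum Mechanics (SUSY QM) \cite{cooper} explains the solvability of the familiar one-dimensional models by shape invariance \cite{genden}: the superpartner of a potential is the same potential at a shifted value of a parameter $a$. For first order supercharges the possibilities are well understood. Infeld and Hull \cite{infeld} listed the superpotentials which are finite sums of powers of $a$, and Bougie, Gangopadhyaya and Mallow \cite{mallow} listed those with no explicit dependence on $\hbar$.

For Higher Order supercharges \cite{ais} the results known to us are constructions. Su \cite{su} and Roy and Tanaka \cite{tanaka} found several second order families, some of them defined implicitly. The authors of \cite{cikn} assumed that the function $f(x)$ in the second order supercharge does not depend on $a$. They obtained a potential linear in $a$, of a form studied earlier by Stillinger \cite{still}, with the spectrum given by a transcendental equation. These works do not decide what else can appear when the ansatz is dropped or the order is raised. The classical analogue suggests that much could appear, since superintegrable surfaces of revolution exist with integrals of every degree \cite{ms}.

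In the present paper this question is answered for all potentials polynomial in $a$. Nothing is assumed about the order of the supercharge or about its dependence on $a$. The answer is a finite list.

The paper is organized as follows. Section 2 reduces shape invariance to a linear system. The potentials are constructed in Section 3, where the classification theorem is stated. Sections 4 and 5 derive necessary conditions from the large $a$ expansion and from the singular points. These conditions are solved in Sections 6 and 7. Fourth order shape invariance and the explicit spectrum are the subject of Section 8, and Section 9 contains conclusions.

\section*{\normalsize\bf 2. \quad Higher Order SUSY QM and Shape Invariance.}

Let $H(a)=-\partial^2+V(x,a)$, where $V$ is a polynomial in $a$ whose coefficients are complex analytic functions on an interval. We assume $\partial_a\partial_xV\not\equiv0$; this excludes pure energy shifts, which form a different subject \cite{vs}. The potential is {\it shape invariant} if, for a fixed step $\hbar\ne0$ and every $a$ in some interval, there is a differential operator $Q(a)\neq0$ with analytic coefficients such that
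\be\label{si}
H(a+\hbar)Q(a)=Q(a)H(a).
\ee
A polynomial additive remainder is included in $V$. Rescaling $a$, we take $\hbar=1$. Potentials are called {\it equivalent} if they are related by affine changes of $a$, by $V(x)\to\kappa^2V(\kappa x+x_0)+{\rm const}$, and by analytic continuation.

Two standard facts will be used. First \cite{crum}, if $N$ solutions of the Schr\"odinger equation (seeds) have Wronskian $\mathcal W\not\equiv0$, the operator of order $N$ annihilating them intertwines $V$ with $V-2(\ln\mathcal W)''$. Its transpose acts in the opposite direction, so such a partner of a shape invariant potential is shape invariant. Second \cite{ais}, distinct potentials are intertwined at second order exactly when they have the form
\be\label{second}
V_\mp=\mp2F'+F^2+\frac{F''}{2F}-\frac{F'^2+d}{4F^2}+d_0
\ee
with constants $d,d_0$.

On solutions of $H(a)\psi=E\psi$ one has $Q\psi=A\psi+B\psi'$, where $A,B$ are polynomials in $E$. Put $K=2A+B'$, $\delta=V(a+1)-V(a)$ and $\bar V=V+\delta/2$. Then (\ref{si}) is equivalent to
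\be\label{sys}
\cL_{\bar V}B=\delta K,\qquad K'=\delta B,\qquad \cL_uB\equiv4(u-E)B'+2u'B-B'''.
\ee
One may assume that $B,K$ are polynomials in $a$ as well. Indeed, a single bound on their degree in $E$ serves infinitely many $a$. The system determines their coefficients from the top by quadratures, and leaves a linear condition on the integration constants which is polynomial in $a$. Since it has nonzero solutions for infinitely many $a$, it has a nonzero polynomial solution.

Let $a^m$ be the highest power with a nonconstant coefficient $t(x)$. Absorb the higher powers in $\bar V$ into $E$, and give $a,E$ the weights $1,m$. The operator $4(t-E)\partial+2t'$ is injective on polynomials in $E$, because $(t-E)B^2$ cannot be independent of $x$. Hence
$$
{\rm wt}\,B+m=\deg_a\delta+{\rm wt}\,K\ge2\deg_a\delta+{\rm wt}\,B .
$$
Since $\deg_a\delta=\deg_aV-1\ge m-1$, it follows that $\deg_aV=m\le2$. We write
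\be\label{tbc}
V=at+c\quad(m=1,\ b\equiv0),\qquad V=a^2t+ab+c\quad(m=2).
\ee

\section*{\normalsize\bf 3. \quad Construction of Shape Invariant Potentials.}

Five families are products of the usual first order steps \cite{infeld}:
\begin{align}
V&=e^{2x}+2ae^x,\tag{C1}\\
V&=(a^2-\tfrac14)x^{-2}+\lambda/x,\tag{C2}\\
V&=(a^2-\tfrac14)\sinh^{-2}x+\lambda\coth x,\tag{C3}\\
V&=(k_1^2a^2-\tfrac14)x^{-2}+x^2+2k_2a,\tag{C4}\\
V&=\frac{(k_1a+l_1)^2-\frac14}{\sinh^2x}-\frac{(k_2a+l_2)^2-\frac14}{\cosh^2x}.\tag{C5}
\end{align}
Here $k_1\neq0$ and $k_2$ are integers of equal parity, since an elementary step changes both $k_ia$ by $\pm1$. The sixth family, with $k_2\ne0,\pm k_1$, is
\be
V=V_{\rm C5}\big|_{l_1=l_2=0}-2\bigl[\ln(k_1\cosh^2x+k_2\sinh^2x)\bigr]''.\tag{C6}
\ee
It is Quesne's extension \cite{quesne} with proportional couplings. It is the partner of (C5) with $l_1=l_2=-1$ for the seed $\sinh^{k_1a-1/2}x\,\cosh^{k_2a-1/2}x\,(k_1\cosh^2x+k_2\sinh^2x)$.

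Next, (\ref{second}) with $F=f$ and with $d,d_0$ linear in $a$ gives
\be
V=f^2+4af'-\frac{3\alpha\beta}{2f^4}-\frac{5\beta^2}{4f^6},\qquad f'=\alpha+\frac\beta{f^2},\quad\beta\ne0.\tag{L}
\ee
The equation for $f$ is the one derived in \cite{cikn}. The potential studied there is the case $\alpha=0$, $f=x^{1/3}$.

For the remaining families let $\beta\neq0$ and
\be\label{fN}
t=2f'=f^2+2\alpha+\frac{\beta^2}{f^2},\qquad w_{1,2}=f\pm\frac\beta f,\qquad\epsilon_{1,2}=2\alpha\mp2\beta,
\ee
so that $w_j^2=t-\epsilon_j$. They are
\begin{align}
V&=G_\lambda\equiv(a^2-\tfrac14)t+\frac{f''}{2f}-\frac{f'^2}{4f^2}+\frac\lambda{f^2},\tag{N0}\\
V&=W^2+W'+\epsilon_1a^2,\qquad W=aw_1-f'/(2f),\tag{N1}\\
V&=W^2+W',\qquad W=a\sqrt t+t'/(4t),\tag{N2}\\
V&=W^2+W',\qquad W=\sqrt t\,\bigl(a+\beta/(4f^2)\bigr),\tag{N3}\\
V&=G_0-2(\epsilon_1/w_1)',\tag{N4}\\
V&=G_{\epsilon_1\epsilon_2/4}-2(\epsilon_1/w_1+\epsilon_2/w_2)'.\tag{N5}
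\end{align}
We require $\epsilon_1\ne0$ in (N4), and $\epsilon_1\epsilon_2\ne0$ in (N2), (N3), (N5).

The potential $G_\lambda$ belongs to the Natanzon class \cite{natanzon}. It has four seeds
\be\label{seeds}
\psi=\sqrt f\,\exp\!\int\Bigl(\mu f+\frac\nu f\Bigr)dx,\quad\mu=-\tfrac12\pm a,\quad\nu^2=\mu^2\beta^2+\lambda,
\ee
with $E=2\mu(\alpha\mu-\nu)$. The two seeds with the same $\mu$ have $\mathcal W\propto\exp(2\mu\int f)$, so they transform $G_\lambda(a)$ into $G_\lambda(a\mp1)$. This proves the shape invariance of (N0). Four more families are its partners:
\begin{itemize}
\item Reversing the sign of $W'$ turns (N1) into $G_0(a-\frac12)$, and (N2) into $G_{\epsilon_1\epsilon_2/16}(a)$.
\item For $\lambda=0$, the two seeds with $\nu=\mu\beta$ have $\mathcal W\propto fw_1\exp(-\int w_1)$. Since $(\ln fw_j)'=t/w_j=w_j+\epsilon_j/w_j$, they give (N4).
\item All four seeds have $\mathcal W\propto e^{-2\int f}\,[\alpha^2-\beta^2-\lambda+(a^2-\frac14)(f^4-\beta^2)]$. At $\lambda=\epsilon_1\epsilon_2/4=\alpha^2-\beta^2$ they give (N5).
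\end{itemize}

For (N3), define $y$ by $f^2+\alpha=\varkappa\cosh y$, $\varkappa^2=\alpha^2-\beta^2$, so that $y'=\sqrt t=\varkappa\sinh y/f$. Factorize $f^2=R_+R_-$ with $R_\pm=\kappa_1\cosh\frac y2\pm\kappa_2\sinh\frac y2$, $\kappa_1^2=\varkappa-\alpha$, $\kappa_1\kappa_2=-\beta$. Then $\partial_y\ln(R_+/R_-)=-\beta/f^2$. The Schr\"odinger equation for $\psi=(R_-/R_+)^{1/4}\Phi_1$ is therefore equivalent to
$$
\partial_y\Phi=\begin{pmatrix}a&q_+\\q_-&-a\end{pmatrix}\Phi,\qquad q_\pm=\frac{\sqrt{-E}\,R_\pm}{\varkappa\sinh y}.
$$
Put $\theta=2a+1$ and $C=\varkappa(\theta^2-\frac14)/2$. Using $\partial_y^2R_\pm=R_\pm/4$, one checks that the matrix
$$
\begin{pmatrix}Ce^y-E&\sqrt{-E}\,(\theta+\partial_y)R_+\\ \sqrt{-E}\,(\theta-\partial_y)R_-&Ce^{-y}-E\end{pmatrix}
$$
maps solutions at $a$ to solutions at $a+1$. As $\sqrt{-E}\,\Phi_2$ is a multiple of $\psi'-W\psi$, this is a second order supercharge.

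Thus all thirteen families are shape invariant. The main result is that there are no others.

\medskip\noindent{\bf Theorem.} {\it A potential polynomial in $a$, with $\partial_a\partial_xV\not\equiv0$, is shape invariant with a supercharge of some finite order if and only if it is equivalent to one of {\rm (C1)--(C6), (L), (N0)--(N5)}.}

\medskip
Necessity is proved in Sections 4--7.

\section*{\normalsize\bf 4. \quad Expansion for Large Values of the Parameter.}

Let $\cB$ be the span of the polynomials in $t$ and of the powers $(t-\epsilon)^{-1/2-k}$, with $\epsilon\in\mathbb C$ and integer $k\ge0$. Let $\cA\subset\cB$ be the subspace with $k\ge1$. The following property will be used repeatedly:

\medskip\noindent$(*)$ {\it At infinity, all branches of a function from $\cB$ have the same polynomial part, and the remainder contains only the powers $-\frac12,-\frac32,\dots$}

\medskip\noindent{\bf Lemma 1.} {\it Let $u'\not\equiv0$ and $4(u-E)B'+2u'B=\delta K$, where $B\neq0$ and $K$ are polynomials in $E$. Regard $g=\delta/u'$ as a function of $u$. If $K'=0$, then $g\in\cA$. If $K'=\delta B$, then $g=\sum n_j(u-\epsilon_j)^{-1/2}$ with distinct $\epsilon_j$, positive integers $n_j$ and suitable branches.}

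\medskip\noindent{\it Proof.} Put $p=\sqrt{u-E}$. In the first case $g/p=\partial_u(pS)$, where $S=4B/K$ is rational in $E$ with poles independent of $u$. For a principal part $\sum S_k(u)(E-\epsilon)^{-k}$ this gives $\partial_uS_{k+1}=(u-\epsilon)\partial_uS_k+S_k/2$. By downward induction, each $S_k$ is an odd polynomial in $(u-\epsilon)^{-1/2}$. The contribution to $g$ is $-\partial_uS_1\in\cA$. In the same way the polynomial part of $S$ contributes a polynomial.

In the second case $\Phi(p)=K+2pB$ obeys $\Phi'=\delta\Phi/(2p)$. So $\Phi(p)\Phi(-p)$ is independent of $x$, and the roots of $\Phi$ are $p=-w_j$ with $w_j^2=u-\epsilon_j$. Now cancel opposite roots in $\delta/p=\partial_x\ln[\Phi(p)/\Phi(-p)]$ and use $\partial_u\ln\frac{w_j+p}{w_j-p}=\frac1{w_jp}$. $\square$

\medskip
From now on $\omega=t'$, $\rho=1/\omega$, $D=d/dt$ and $w_j=\sqrt{t-\epsilon_j}$. Applied to the top weight part of (\ref{sys}), Lemma 1 gives
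\be\label{rho}
t\rho\in\cA\quad(m=1),\qquad 2t\rho=\sum_{j=1}^r\frac{n_j}{w_j}\quad(m=2).
\ee

To go further, put $h=a^{-m/2}$, $e=h^2E$, $p=\sqrt{t-e}$ and $U=h^2(V-E)=p^2+hb+h^2c$. The formal WKB solutions have logarithmic derivatives $y_\pm=\pm P-P'/(2P)$, where
$$
hP=\sqrt U+h^2\Bigl(\frac{U''}{8U^{3/2}}-\frac{5U'^2}{32U^{5/2}}\Bigr)+\dots=p+\sum_{n\ge1}h^nP_n
$$
and the $P_n$ are odd polynomials in $1/p$. These solutions are unique, so $y_\pm(a+1)=y_\pm+\partial\ln(A+By_\pm)$. In particular,
\be\label{log}
2\bigl(P(a+1)-P(a)\bigr)=\partial\ln\frac{A+By_+}{A+By_-}.
\ee
Adding the two relations shows that the leading coefficient of $(A+By_+)(A+By_-)$ does not depend on $x$.

Call an expression {\it exact} if it equals $\partial_x(pS)$ with $S$ rational in $e$, having poles only at $e=t$ and at fixed points. All coefficients of (\ref{log}) at positive powers of $h$ are exact. So is the $e$-derivative of the coefficient at $h^0$. The operator $\partial_a/(\exp\partial_a-1)$, at fixed $E$, turns $P(a+1)-P(a)$ into $\partial_aP$. Hence $(n-1+2e\partial_e)P_n$ is exact for $n\ge1$.

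Modulo exact terms, $\phi\,dt/p^{2k+1}\equiv\frac2{2k-1}D\phi\,dt/p^{2k-1}$. Define $X_n(t)$ by $2P_ndx\equiv-X_ndt/p$. Then $(n+2tD)X_n\,dt/p$ is exact. Its primitive $pS$ cannot have a pole at $e=t$, so the first part of the proof of Lemma 1 gives
\be\label{key}
(n+2tD)X_n\in\cA,\qquad n\ge1.
\ee
These conditions are unchanged by rescaling $a$, so they hold for any step. The reduction rule gives
\begin{align}
X_1&=-\rho b,\qquad X_2=-\rho c+\tfrac12D(\rho b^2)-\tfrac1{12}D^2\omega,\label{X12}\\
X_3&=D(\rho bc)-\tfrac16D^2(\rho b^3)-\tfrac1{12}D^2\bigl(\omega^2D(\rho b)\bigr),\label{X3}\\
X_4&=\tfrac12D(\rho c^2)-\tfrac12D^2(\rho b^2c)-\tfrac1{12}D^2\bigl(\omega^2D(\rho c)\bigr)+\Omega,\label{X4}
\end{align}
where $\Omega$ does not contain $c$. Each $X_n$ is a polynomial in $\omega^{\pm1},b,c$ and their $t$-derivatives. It is odd in $\omega$, and it has the dimension of $x$ if $t,b,c$ have the dimension $x^{-2}$. Eliminating $b,c$ from (\ref{X3}), one finds
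\be\label{Y}
X_3=DY,\qquad\rho Y=X_1X_2-\tfrac16D(\omega X_1^3)+\tfrac1{12}D^2(\omega X_1).
\ee
Integration of (\ref{key}) for $n=1,2$ shows that
\be\label{XB}
X_1\in\cB,\qquad tX_2\in\cB .
\ee
Thus $\rho,b,c$ are algebraic functions of $t$.

\section*{\normalsize\bf 5. \quad Conditions at the Singular Points.}

Let $\Sigma$ be the Riemann surface of all radicals in $\rho,X_1,X_2$. Their signs can be changed independently by continuation. Near a point of $\Sigma$ with local parameter $s$, the coefficients of $B,K$ are iterated integrals of meromorphic forms, hence polynomials in $\ln s$. Taking the coefficient of the highest power of $\ln s$, we obtain a nonzero solution of (\ref{sys}) which is meromorphic in $s$.

Put $\tau=t-t_*$ if $t$ has a finite value $t_*$ at this point, and $\tau=t$ otherwise. To leading order and up to constants, $\tau\sim x^\sigma$ with $x\to0$ or $\infty$, or else $\tau\sim e^x$. Put $\ell=|x|$ in the first case and $\ell=1$ in the second. Comparison of orders in (\ref{sys}) at fixed generic $a,E$ gives
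\be\label{ineq}
\ell^2|\delta|^2=O(1+|\bar V|+\ell^{-2}).
\ee

We shall also take scaling limits. Absorb the contribution of $t_*$ to $\bar V$ into $E$. Rescale $s,a,E$ by powers of a small number, with $E$ scaled like $\bar V$. Keep the leading parts $u$ of $\bar V$, $\delta_0$ of $\delta$, and those of $B,K$, and then give $a$ a generic value. Unless stated otherwise, $a$ has the smallest order for which $a^m\tau$ is not dominated by $ab$ or $c$. Then $\delta_0$ is a constant for finite $t_*\ne0$, and $\delta_0=\partial_au$ otherwise.

Call the limit {\it classical} if $u$ is nonconstant and $\ell^2|u|\to\infty$. In this case $B'''$ drops out, and the rest of $\cL$ is injective. So the leading parts satisfy one of the hypotheses of Lemma 1, and $g=\delta_0/u'$ belongs to $\cB$ as a function of $u$.

\medskip\noindent{\bf Lemma 2.} {\it (a) If $\rho$ is holomorphic at a finite $t=t_*$ on some sheet, it does not vanish there, and $X_1$ does not contain $\sqrt{t-t_*}$. If $t_*\ne0$, neither does $tX_2$.

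(b) If $\rho$ is meromorphic with a simple pole at $t=0$ on some sheet, then $X_1=O(t^{-1/2})$ and $tX_2=O(1)$ there.}

\medskip\noindent{\it Proof.} (a) Here $x\to0$ and $\sigma=1/k$ with $k$ a positive integer. Suppose that $b=O(x^{\sigma/2-1})$ or $c=O(x^{-2})$ fails. Then there is a classical limit $u=a^mx^\sigma+\dots$ whose lowest exponent is negative. As $x\to\infty$, $g\sim u^{k-1}$ or $u^k$, while $g\to0$ as $x\to0$. This contradicts $(*)$.

Now choose the scale $a^m\tau\sim x^{-2}$, for which
$$
u=a^mx^\sigma+c_1ax^{\sigma/2-1}+c_0x^{-2}.
$$
Since $\delta\ll x^{-2}$, the limit of (\ref{sys}) is $\cL_uB=\kappa(E)\delta_0$ with a polynomial $\kappa$, possibly zero. If $t_*=0$, the identity $\cL_ux=\frac2m(2+\sigma)a\partial_au-4E$ lets us replace $\delta_0$ by a constant. So in all cases
$$
\cL_uB=\kappa(E),\qquad B=\sum_{j=0}^nB_jE^{n-j},\quad B_0\ne0,
$$
where the $B_j$ are finite sums of powers of $x$. We show that all exponents in $u$ are then integers.

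The highest exponent in $B$ must be $1-\sigma$ or $-\sigma/2$, so it is less than $1$. Since $B_0'$ is constant, we may take $B_0=1$. By the recursion in $j$, the exponents in $B_j$ are at least $-2j$. The terms $x^{-2j}E^{n-j}$ form a solution $B^{(0)}$ of $\cL_{u_0}B^{(0)}=0$, where $u_0=c_0x^{-2}$. Its lowest power gives $c_0=l(l+1)$ with an integer $l\ge0$.

Let $u_1\propto x^\theta$ be the lowest term of $u$ with a noninteger exponent. The noninteger exponents in $B_j$ are at least $\theta+2-2j$. The terms attaining this bound form $B^{(1)}$ with
$$
\cL_{u_0}B^{(1)}=-4u_1B^{(0)\prime}-2u_1'B^{(0)} .
$$
Set $E=-1$ and $\psi\propto\sqrt xK_{l+1/2}(x)$, which is $e^{-x}$ times a Laurent polynomial. Then $B^{(0)}\propto\psi(x)\psi(-x)$. Multiply the equation by $\psi^2$ and integrate over $(0,\infty)$, defining the integrals by continuation in $\theta$. The left side gives zero, since $\cL_{u_0}$ is skew and annihilates $\psi^2$. Also, $B^{(0)\prime}\psi^2-B^{(0)}(\psi^2)'$ is a nonzero multiple of $\psi^2$. So the right side is a nonzero multiple of (\cite{gr}, 6.576.4)
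$$
\int_0^\infty x^{\theta+1}K_{l+1/2}^2\,dx=\frac{2^{\theta-1}}{\Gamma(\theta+2)}\,\Gamma\bigl(\tfrac{\theta+3}2+l\bigr)\Gamma\bigl(\tfrac{\theta+1}2-l\bigr)\Gamma\bigl(\tfrac\theta2+1\bigr)^2\ne0 .
$$
This contradiction gives $\sigma=1$ and $c_1=0$. Therefore $\rho\ne0$ and $b=o(\tau^{-1/2})$, which by (\ref{XB}) proves the claim about $X_1$. If $t_*\ne0$ and $tX_2$ contained the radical, the term $D(\rho c^2)$ would give $X_4$ a pole of integer order at $t_*$, contrary to (\ref{key}).

(b) Here $t\sim e^x$, and by (\ref{XB}) $b$ is either $O(t^{1/2})$ or unbounded. If $b$ or $c$ is unbounded, there is a classical limit $u=a^me^x+\dots+Ce^{qx}$ with $q<0$. Then $g\to m/a$ at one end, and $g\to0$ or $1/(qa)$ at the other, contrary to $(*)$. The estimates now follow from (\ref{X12}). $\square$

\medskip
By Lemma 2(a), $t\rho$ can vanish only over $t=\infty$ and, to first order, over $t=0$. This limits the number of radicals. Suppose that $t\rho=\sum_{j=1}^rC_jw_j^{-l}$ with $C_j\ne0$, $r\geq1$ and $l$ odd. The product of its $2^r$ branches is a rational function. Equating its numbers of zeros and poles gives
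\be\label{count}
l(r-1)2^{r-1}=Z_0+Z_\infty,\qquad Z_\infty=\sum_{i\ge1}z_i .
\ee
Here $Z_0\le2^{r-1}$ is the number of branches vanishing at $t=0$. The number $z_i$ counts the sign choices with $\sum_j\pm C_j\epsilon_j^k=0$ for all $0\le k<i$. By the Vandermonde determinant, $z_i\le2^{r-i}$, and $z_i=0$ for $i\ge r$. Hence $l(r-1)<3$. A sum of three nonzero numbers vanishes for at most two sign choices, so $r=3$ would give $8\le6$. Thus
\be\label{rbound}
r=1\quad\text{if } l=3,\qquad r\le2\quad\text{if } l=1 .
\ee

\section*{\normalsize\bf 6. \quad Potentials Linear in the Parameter.}

For $m=1$, $t\rho$ is a polynomial $\Pi(t)$ plus singular parts at some points $\epsilon_j$. Consider the places where $x\to\infty$ and $\tau\sim x^\sigma$, and write $\delta=t\sim x^\theta$. They are of three types:
\begin{itemize}
\item $t=\epsilon_j\ne0$, with $\sigma=-2/(2k+1)$, $k\ge0$, and $\theta=0$;
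\item $t=\epsilon_j=0$, with $\sigma=\theta=-2/(2k+1)$, $k\ge1$;
\item $t=\infty$ when $\deg\Pi=k\ge1$, with $\sigma=\theta=1/k$.
\end{itemize}
By (\ref{ineq}), $c\sim x^q$ with $q\ge2\theta+2$. The classical limit $u=ax^\sigma+x^q$ has, at large $x$,
$$
g=g_0-a\,\partial_u(g_0u^{\sigma/q})+\dots,\qquad g_0\propto u^{(\theta+1)/q-1}.
$$
By $(*)$, $q=2\theta+2$ and $\sigma/q$ is an integer. This excludes the third type and leaves only the smallest $k$ in the first two. So $\Pi$ is constant, each singular part is a multiple of $w_j^{-3}$, and $c\sim w_j^{-2}$ at $\epsilon_j$.

Suppose $\Pi\ne0$. The product of the branches of $t\rho$ has $3r2^{r-1}$ poles and at most $2^r$ zeros, so $r=0$ and $t\sim e^x$. By Lemma 2, $tX_2$ is a polynomial, and so is $c$. Its degree $q$ is at least $2$ by (\ref{ineq}). The classical limit at $t=\infty$ has $g\sim u^{1/q-1}$, so $q=2$. This is (C1).

Suppose $\Pi=0$. By (\ref{rbound}), $t\rho\propto w^{-3}$ with a single radical $w$. Then $t=4f'$ with $f\propto1/w$, and $f'=\alpha+\beta/f^2$. By Lemma 2 and the behaviour of $c$ at $w=0$, the function $tX_2$ is a polynomial $\Pi_2(t)$ plus a combination of $w^{-1},w^{-3},w^{-5}$. Formula (\ref{X12}) now gives $c=c_e+c_o$ with
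$$
c_e=C_1f^2+C_2+\frac{C_3}{f^2}-\frac{3\alpha\beta}{2f^4}-\frac{5\beta^2}{4f^6},\quad C_1\ne0,\qquad c_o=-\frac{\omega\Pi_2}t .
$$
The potential $at+c_e$ is equivalent to (L), so it also obeys (\ref{key}). Subtract its $X_4$ from that of $V$. The part of the difference which is odd in $w$ equals $\frac12D(\omega\Pi_2^2/t^2)$. If $\Pi_2\neq0$, it behaves as $t^{2\deg\Pi_2-1/2}$ at infinity, whereas (\ref{key}) requires $O(t^{-3/2})$. Thus $\Pi_2=0$, and $V$ is equivalent to (L).

\section*{\normalsize\bf 7. \quad Potentials Quadratic in the Parameter.}

For $m=2$, (\ref{rho}) reads $t=\sum n_jw_j'$. By (\ref{count}) and (\ref{rbound}), three cases remain.
\begin{itemize}
\item[I.] $r=1$. Then $t$ is a multiple of $x^{-2}$ or of $\sinh^{-2}\kappa x$.
\item[II.] $r=2$ and $Z_0=2$, that is, $n_1^2\epsilon_2=n_2^2\epsilon_1$. Then $t$ is the leading coefficient of (C5) with $k_{1,2}=n_1\pm n_2$.
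\item[III.] $r=2$ and $Z_\infty=2$, that is, $n_1=n_2$. Rescale $a$ to make $n_j=1$. Then $f=(w_1+w_2)/2$ obeys (\ref{fN}).
\end{itemize}
Let $\infty_+$ be a point of $\Sigma$ where all $w_j\sim\sqrt t$. There $t\sim x^{-2}$ and $x\to0$.

\medskip\noindent{\bf Lemma 3.} {\it (a) At $\infty_+$ one has $b,c=O(t)$.

(b) If $\epsilon_j=0$, then $b\to b_0$ and $tc\to c_0^2$ at $t=0$, where $b_0,c_0$ are finite and $b_0$ is a rational multiple of $c_0$.

(c) If $\epsilon_j\ne0$, then $b$ is bounded at $w_j=0$, and $V=\gamma_jx^{-2}+v_0+v_1x+\dots$ there, with $\gamma_jv_1=0$ and $\gamma_j(\gamma_j-2)v_3=0$.}

\medskip\noindent{\it Proof.} If (a) or the finiteness in (b) fails, there is a classical limit
$$
u=x^{-2}(a^2+C_1ax^\mu+C_0x^{2\mu}),\qquad\mu<0\ \text{ or }\ \mu>2,
$$
with $g=-\partial_ax(u,a)$. If $C_0=0$, then $g\sim u^{1/(\mu-2)}$ on a branch at infinity. For $\mu<0$ this exponent is forbidden by $(*)$. For $\mu>2$ the growth contradicts $g\to0$ on the branch $x\to0$.

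If $C_0\ne0$, normalize $C_0=1$, and put $C_1=-2z$ and $q=2\mu-2$, so that $|q|>2$. Lagrange inversion gives, in terms of Gegenbauer polynomials,
$$
x=\sum_{n\ge0}\frac{\lambda_0}{\lambda_n}C_n^{\lambda_n}(z)\,a^nu^{\lambda_n},\qquad\lambda_n=\frac{1-n}q-\frac n2 .
$$
The exponents $\lambda_2,\lambda_3$ are forbidden by $(*)$. The vanishing of the term $n=2$ gives $z^2=-q/2$. That of the term $n=3$ then gives $(q+2)(q+4)=0$. For $q=-4$ the term $n=4$ has the forbidden exponent $-5/4$, and $C_4^{-5/4}(\pm\sqrt2)\ne0$. This proves the bounds.

In (b), the scale $a\sim1/t$ gives $u=a^2t+ab_0+c_0^2/t$ with $t=n_j^2/x^2$. Here $\int\delta_0dx=n_j(2a\sqrt t-b_0/\sqrt t)$. Since $g\sim u^{-1/2}$, the second case of Lemma 1 holds. So this integral is an integer combination of $2(a\sqrt t\pm c_0/\sqrt t)$, which proves (b).

In (c), $x$ is a local parameter and $\tau\sim x^2$. Suppose that $b$ is unbounded or $c\ne O(x^{-2})$. The classical limit has a lowest exponent $q<0$, an integer, and $g\sim u^{1/q-1}$. Hence $q=-2$ and $b\sim x^{-2}$. Now keep $a$ fixed. A pole of $c$ of order $k>2$ gives a classical limit with $g\sim u^{1/k-1}$, which is forbidden. Otherwise the local exponents are $\frac12\pm\nu(a)$, with $\nu^2$ linear and nonconstant in $a$. Since $A,B$ are meromorphic, $\nu(a+1)\pm\nu(a)$ would be an integer for generic $a$, which is impossible.

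Finally, expand (\ref{log}) at fixed $a$ and large $E$, with $P=\sum\chi_n(-E)^{1/2-n}$. Up to factors and total derivatives, $\chi_1,\chi_2,\chi_3$ are $V$, $V^2$, $2V^3+V'^2$. The logarithm has meromorphic coefficients. So the residues $r_n$ of $\chi_n$ are periodic polynomials in $a$, hence constants.

Let $\hat r_n$ be the residues for $V-v_0$, so that $\sum r_n(-E)^{1/2-n}=\sum\hat r_n(v_0-E)^{1/2-n}$. If $r_k$ is the first nonzero residue, then $\deg_a\hat r_n=2(n-k)$, because $\deg_av_0=2$. On the other hand, $\hat r_n$ has weight $2n-1$ in the Laurent coefficients $v_i$, $i\ne0$, where $v_i$ has weight $i+2$. As $\deg_av_i\le(i+2)/2$, we get $\deg_a\hat r_n<n$. These statements conflict for large $n$, so all residues vanish. The first three give $v_{-1}=0$, $\gamma_jv_1=0$ and $\gamma_j(\gamma_j-2)v_3=0$. $\square$

\medskip
The last relations resemble the trivial monodromy conditions of \cite{dg}. Lemmas 2 and 3 reduce (\ref{XB}) to
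\be\label{form}
X_1=\frac{\xi_0}{\sqrt t}+\sum_{j=1}^r\frac{\xi_j}{w_j},\qquad tX_2=\eta_0+\sum_{j=1}^r\Bigl(\frac{\eta_j}{w_j}+\frac{\zeta_j}{w_j^3}\Bigr),
\ee
with $\xi_0t^{-3/2}$ in place of $\xi_0t^{-1/2}$ if some $\epsilon_j=0$. A shift of $a$ changes the $\xi_j$ in proportion to $n_j$. The potentials of Section 3 obey the same restrictions. So $V$ coincides with one of them as soon as the constants agree.

\medskip\noindent{\it The case $\eta_0\ne0$.} At $\infty_+$ all $X_n=O(t^{-1/2})$, by Lemma 3(a) and dimensional counting. Call the integer powers of $t$ even. By (\ref{key}), the even part of $X_3$ is zero, and that of $X_4$ is a multiple of $t^{-2}$. Here $\omega$ is odd, $b$ is even, and $c=c_e-\eta_0\omega/t$ with $c_e$ even. The condition on $X_3$ gives $D(b/t)=0$, so a shift of $a$ makes $b=0$. The condition on $X_4$ then gives
\be\label{ce}
c_e=C_1+C_2t-\tfrac1{12}\,t\,D(\omega^2/t^2).
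\ee
In case I, $\omega/t=2w_1/n_1$ and $c_e$ is linear in $t$. Its slope $-1/(4n_1^2)$ is fixed by $X_2=O(1/t)$, and we obtain (C2) or (C3). In case II, (\ref{ce}) has a double pole at the point $t=0$ where $\rho$ is holomorphic, while (\ref{X12}) and (\ref{form}) allow at most a simple one. In case III, $\omega\simeq\omega_0t^{5/2}$ as $f\to0$. There (\ref{ce}) gives $c_e\simeq-\frac14\omega_0^2t^3$, while (\ref{X12}) gives $-\frac5{16}\omega_0^2t^3$. So cases II and III do not occur.

\medskip
From now on $\eta_0=0$. For given $X_1$ and $\epsilon_j\ne0$, the constant $\zeta_j$ is fixed by $\gamma_j$. One combination of the $\eta_j$ adds a constant to $V$.

If $\gamma_j\neq0$, shift $a$ to make $\xi_j=0$. Then $v_1=0$ requires $b'=-t''X_1$ to vanish at $w_j=0$ for all signs of the other radicals. Provided the term $t^{-3/2}$ is absent, this gives
\be\label{gamma}
\gamma_j\ne0\ \Longrightarrow\ X_1=0\ \text{ after a shift of }a .
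\ee
For $r=2$ we have $dx=t^{-1}(n_1+n_2w_1/w_2)\,dw_1$. Hence $t$ has a cubic term in $x$ at $w_1=0$, and likewise at $w_2=0$. Thus $v_3\neq0$ and $\gamma_j\in\{0,2\}$.

\medskip\noindent{\it Case I.} If $\epsilon_1=0$, formulas (\ref{X12}) and (\ref{form}) give, up to equivalence,
$$
V=(n_1^2a^2-\tfrac14)x^{-2}+b_0a+c_0^2x^2/n_1^2 .
$$
By Lemma 3(b) this is (C4), or (C2) with $\lambda=0$. If $\epsilon_1\ne0$, $V$ is fixed up to a constant by $X_1$ and $\gamma_1$. For $\gamma_1=0$ it is (C5) with $k_1=k_2$, where $l_1,l_2$ reproduce $X_1$. For $\gamma_1\ne0$ it is (C5) with $k_2=l_1=0$, by (\ref{gamma}).

\medskip\noindent{\it Case II.} Consider the point $t=0$ where $\rho$ is holomorphic. Lemma 2(a) gives $\xi_0=0$. A simple pole of $c$ there would produce a term $t^{-4}$ in $X_4$, contrary to (\ref{key}). This fixes the remaining combination of $\eta_1,\eta_2$. So $V$ is determined by $X_1,\gamma_1,\gamma_2$, up to a constant.

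If both $\gamma_j$ vanish, $V$ is (C5). If exactly one equals $2$, it is (C6), with a suitable sign of $k_2$. Passing from $(\gamma_1,\gamma_2)=(2,0)$ to $(2,2)$ adds a nonzero multiple of $t'/w_2^3$. Its derivative at $w_1=0$ is not zero, so it violates $v_1=0$.

\medskip\noindent{\it Case III.} Suppose first that $\epsilon_2=0$. Near $t=0$ we have $\omega=\omega_0t^{3/2}(1+\omega_1t^{1/2}+\dots)$ with $\omega_1\neq0$. By (\ref{key}), $X_3$ has no negative integer powers of $t$. The coefficient of $t^{-2}$ in $Y$ is
$$
\omega_0\omega_1\xi_0\bigl(\zeta_2+\tfrac{11}{12}\omega_0\xi_0^2\bigr).
$$
If $\xi_0\ne0$, its vanishing and (\ref{X12}) give $b_0^2=6c_0^2\ne0$, contrary to Lemma 3(b). So $\xi_0=0$. The term $t^{-4}$ in $X_4$ is then a nonzero multiple of $\zeta_2^2$, whence $\zeta_2=0$. The case $\epsilon_1=0$ is symmetric.

Thus $V$ is always determined by $X_1$ and the $\gamma_j$, up to a constant and a term $\lambda/f^2$.

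Let $X_1=0$ after a shift of $a$. If no $\gamma_j$ equals $2$, $V$ is (N0). Otherwise $v_1=0$ determines $\lambda$, since $f'=\epsilon_j/2\ne0$ at $w_j=0$. So $V$ is (N4), possibly with $\beta\to-\beta$, or (N5).

Let $X_1$ be not removable by a shift. Then all $\gamma_j=0$ by (\ref{gamma}). At $f\to0$, on the two branches of $\sqrt t$,
$$
X_1\simeq j_\pm f/\beta,\qquad j_\pm=\xi_1-\xi_2\pm\xi_0,\qquad(j_+,j_-)\ne(0,0).
$$
There $X_3$ and $Y$ are odd in $t^{1/2}$, so (\ref{key}) gives $Y=O(t^{-1/2})$ and $\rho Y=O(t^{-3})$. The constant term of $\rho Y$ in (\ref{Y}) is proportional to $j_\pm-j_\pm^3$. Hence $j_\pm\in\{0,1,-1\}$. On a branch with $j_\pm\ne0$, the term $t^{-2}$ contains $\lambda$ with a nonzero coefficient, and so determines it.

Each pair $(j_+,j_-)$ therefore gives at most one potential. Up to $a\to-a$ and $\sqrt t\to-\sqrt t$ there are three pairs: $(-1,-1)$, $(-1,1)$ and $(0,1)$. Only the first is possible when $\epsilon_1\epsilon_2=0$. They are realized by (N1), (N2) and (N3), whose $X_1$ are respectively
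$$
\frac1{2w_2}-\frac1{2w_1},\qquad-\frac1{\sqrt t},\qquad\frac1{4w_1}-\frac1{4w_2}-\frac1{2\sqrt t}.
$$
This completes the proof of the Theorem.

\section*{\normalsize\bf 8. \quad Fourth Order Shape Invariance and the Spectrum.}

The families (N4) and (N5) cannot be reached by a second order ansatz. More precisely, for $a^2\ne\tilde a^2$ no operator of order below four intertwines $H(a)$ and $H(\tilde a)$.

For an odd order, the top coefficient of $B$ in $E$ is a nonzero constant. At $f=0$ we have $V\simeq-5/(36x^2)$ and $\delta=O(x^{-2/3})$. As in Lemma 2, the recursion (\ref{sys}) then produces terms $x^{-2j}$ and could stop only if $-5/36=l(l+1)$ with an integer $l$. For order two, $4F'=\delta$ makes $F$ a nonconstant linear function of $f$. By (\ref{second}), $F$ must vanish at the poles $w_1=0$ of the potential. This is impossible, since these occur at two values, $f=\pm\sqrt{-\beta}$.

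Order four is attained. Let $Q_a$ be the second order operator from $G_0(a)$ to $G_0(a+1)$, and $L_a$ the one from $G_0(a)$ to (N4). They annihilate a common seed, with energy $E_*=\epsilon_1(a+\frac12)^2$. For generic $a$, the transpose $L_a^T$ maps every solution with this energy to a multiple of that seed. Hence $L_{a+1}Q_aL_a^T$ is divisible on the right by $H(a)-E_*$, and the quotient is a supercharge of order four. For (N5), the potentials at $a$ and $a+2$ are both second order partners of $G_\lambda(a+1)$. This gives order four with step two.

The family (N4) has a nonsingular real form. Take $0<f_1<f_2$, $\beta=f_1f_2$ and $2\alpha=-f_1^2-f_2^2$. Then the solution of
$$
f'=\frac{(f^2-f_1^2)(f^2-f_2^2)}{2f^2}
$$
decreases from $f_2$ to $f_1$ along the whole line, and
\be\label{well}
V=\bigl(2a^2-\tfrac12\bigr)f'+\frac{f''}{2f}-\frac{f'^2}{4f^2}+2(f_1+f_2)^2\Bigl(\frac f{f^2+f_1f_2}\Bigr)' .
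\ee
This potential is smooth and decreases exponentially, so no connection conditions are needed. For $a>\frac12$ its bound states are
\begin{align}
E_k&=-(f_2-f_1)^2\bigl(a-\tfrac12-k\bigr)^2,\qquad0\le k<a-\tfrac12,\label{spec}\\
\Psi_k&=L_aQ_{a-1}\cdots Q_{a-k}\,\sqrt f\,\exp\Bigl[\bigl(a-\tfrac12-k\bigr)\int w_2\,dx\Bigr].\nonumber
\end{align}

To see this, note that all the intertwining operators have bounded coefficients. The function $w_1$ is bounded below by a positive constant, while $w_2$ goes from $f_2-f_1$ to $f_1-f_2$. So the kernels of $L_a$ and $L_a^T$, which consist of exponentials of $\int w_1$ with bounded prefactors, contain no bound states. Thus (\ref{well}) has the bound state energies of $G_0(a)$.

For $a>\frac12$, the kernel of $Q_{a-1}$ contains no bound state. The kernel of $Q_{a-1}^T$ contains exactly one, the seed $\sqrt f\exp[(a-\frac12)\int w_2]$. Hence the levels of $G_0(a)$ are those of $G_0(a-1)$ together with $E_0$. For $|a|\le\frac12$ there are no levels, because $\sqrt f$ is a positive zero energy solution at $a=\frac12$ and $(a^2-\frac14)t\ge0$. Induction gives (\ref{spec}).

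\section*{\normalsize\bf 9. \quad Conclusions.}

Not all entries of the list are new. The families (C1)--(C6) come from \cite{infeld}, \cite{quesne}. The families (L) and (N0) belong to the Natanzon class \cite{natanzon}, and no priority is claimed for their second order shape invariance or for that of their first order partners (compare \cite{su}, \cite{tanaka}, \cite{cikn}). Darboux--Crum transforms of Natanzon potentials have been studied in general \cite{nets}. We have not found in the literature the second order shape invariance of (N3), or the fourth order shape invariance of (N4) and (N5).

The main result of the paper is that the list is complete at all orders. In particular, in the class of potentials linear in $a$, to which the model of \cite{cikn} belongs, the only solutions are the Morse potential and (L). For quadratic dependence, the classical condition (\ref{rho}) admits any number of radicals, as in \cite{ms}, but the quantum problem admits at most two.

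The classification is local and complex, and it does not enumerate real forms or boundary conditions. Potentials rational in $a$, such as the general extensions of \cite{quesne}, and nonadditive changes of the parameter lie outside its scope.

\end{document}
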